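\documentclass[prl,twocolumn,amsmath,amssymb,nofootinbib,floatfix]{revtex4}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Off-equilibrium finite-size method with rigorous error bars\\
for the Nishimori multicritical point}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We introduce an off-equilibrium finite-size method that brackets a critical
point with no systematic error. It applies to the $\pm J$ Ising model on the
Nishimori line in any dimension $d\ge2$. Two observables are measured on a
finite lattice after an arbitrary number of sweeps. We prove that the infinite
system is paramagnetic if the first lies below an explicit constant, and
ferromagnetic if the second does. This gives two-sided confidence intervals
that assume neither equilibration nor scaling. The main step is a finite-size
mixing criterion that involves typical, rather than worst-case, boundary
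conditions. Under a purely static assumption the intervals shrink to the
critical point. One of the two constants is too small for practical use, and
the spin glass with symmetric couplings is not covered.
\end{abstract}

\maketitle

Frustrated random magnets equilibrate so slowly that it is attractive to
locate their critical points with runs that stop early. The standard example
is the $\pm J$ Ising model on $\mathbb{Z}^d$,
\begin{equation}
H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y ,
\end{equation}
whose independent couplings equal $+1$ with probability $p$ and $-1$
otherwise. Lulli, Parisi, and Pelissetto \cite{LPP} showed that Binder
cumulants can be crossed out of equilibrium, at fixed $\xi/L$, and found
$T_c=1.099(5)$ for $d=3$ and $p=1/2$. Their method, like the other
off-equilibrium ones \cite{OI-98,FM-15}, rests on a dynamic scaling form that
has not been proved, and the effect of the omitted scaling corrections has to
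be judged by the analyst. The difficulty is real: several earlier dynamic
estimates collected in Ref.~\onlinecite{LPP} miss the accepted $T_c$ by many
error bars. It also appears at the multicritical point, where the
paramagnetic-glassy line ends. This point is identified with the transition
$p_c$ on the Nishimori line \cite{Nishimori,LH-88},
\begin{equation}
\tanh\beta=2p-1,\qquad 1/2<p<1 .
\label{eq:NL}
\end{equation}
In three dimensions off-equilibrium relaxation gave $p_c=0.7673(3)$
\cite{OI-98}, while equilibrium finite-size scaling gave $0.76820(4)$
\cite{HPPV-07}.

In this work we remove the systematic error on the line (\ref{eq:NL}). We
construct two off-equilibrium observables which prove, whenever one of them is
small, on which side of $p_c$ the system lies. The statement holds for every
size and every run length. Rigorous Monte Carlo intervals were obtained before
for percolation \cite{RW-07,Ball}, which can be sampled exactly. For frustrated
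models the known finite-size mixing criteria \cite{DS-85,MO-94,CMM-97} require
a maximum over all boundary spin configurations, which a simulation cannot
bound. We show that on the Nishimori line one configuration suffices. To our
knowledge, this gives the first Monte Carlo method with rigorous two-sided
error bars for the critical point of a frustrated finite-dimensional model.

We begin with the definitions. Let $d\ge2$, and let $\E$ denote the average
over all random variables. The spontaneous magnetization $m(p)$ is the
infinite-volume limit of $m_\Lambda=\E\langle\sigma_0\rangle^+_\Lambda$,
computed with plus boundary conditions, and $p_c=\sup\{p:m(p)=0\}$. We tile the
lattice with blocks $B_v=Lv+\{0,\dots,L-1\}^d$, $v\in\mathbb{Z}^d$, and set
\begin{equation}
S_k=\bigcup_{|v|_\infty=k}B_v,\qquad \Lambda_n=\bigcup_{k\le n}S_k .
\end{equation}
For a set of sites $A$, $\partial A$ is the set of outside neighbors of $A$.
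The bonds of $A$ are those with at least one end in $A$. A run consists of $t$
heat-bath or Metropolis sweeps, with independent random numbers for different
runs.

The first observable is measured on $\Lambda_1\cup\partial\Lambda_1$, with the
bonds of $\Lambda_1$. Let $W$ be any union of blocks of $S_1$, possibly empty,
and let $x\in B_0$. Let $W_x$ consist of $W$ and of the sites of $B_0$ that
precede $x$ in lexicographic order. We simulate four replicas with the same
couplings and with the spins of $W_x$ frozen to $+1$. Replicas 1 and 2 start
from the all-plus configuration and also have $\partial\Lambda_1$ frozen.
Replicas 3 and 4 start from independent random configurations, and their spins
on $\partial\Lambda_1$ are updated like the others. At time $t$ we measure
\begin{equation}
X=\cosh^2(2d\beta)\sum_{W}\sum_{x\in B_0}
\E\big[\sigma^{(1)}_x\sigma^{(2)}_x-2\sigma^{(3)}_x
+\sigma^{(3)}_x\sigma^{(4)}_x\big].
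\label{eq:X}
\end{equation}

The second observable requires $L$ odd. Take two adjacent blocks $B$ and $B'$.
With the same couplings, free boundaries, and random starts, we perform one run
on $B$, one on $B'$, and one on $B\cup B'$. Calling the final configurations
$\sigma$, $\sigma'$, and $\sigma''$, we define
\begin{equation}
Y={\rm Prob}\Big[\Big(\sum_B\sigma_x\Big)\Big(\sum_B\sigma_x\sigma''_x\Big)
\Big(\sum_{B'}\sigma'_x\Big)\Big(\sum_{B'}\sigma'_x\sigma''_x\Big)<0\Big].
\label{eq:Y}
\end{equation}

Our main result is that, for all $t$ and $L$ and all $p$ on the line
(\ref{eq:NL}),
\begin{align}
X(t,L,p)<X_*=2^{13-32d}d^{-4}\ &\Longrightarrow\ p<p_c,
\label{eq:mainX}\\
Y(t,L,p)<Y_*=2\times10^{-6}\ &\Longrightarrow\ p>p_c .
\label{eq:mainY}
\end{align}
In particular, at $p_c$ both observables are bounded away from zero, uniformly
in $t$ and $L$.

The proof uses gauge symmetry in its Bayesian form \cite{Nishimori,Iba}. Let
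$s_x$ be independent fair signs, independent of $J$, and put
$K_{xy}=J_{xy}s_xs_y$. We write $K_A$ for the couplings on the bonds of $A$. By
Eq.~(\ref{eq:NL}), the probability of $K$ given $s$ is proportional to
$\exp(\beta\sum K_{xy}s_xs_y)$. Hence, given $K$ on some bonds and $s$ on some
sites, the other signs follow the Gibbs distribution of those bonds, with the
given signs as frozen spins. The gauge transformation by $s$ maps $(K,s)$ to
$(J,+)$ and commutes with the dynamics. This has two consequences.
\begin{enumerate}
\item[(i)] A run with couplings $J$ from the all-plus configuration is gauge
equivalent to a run with couplings $K$ from an equilibrium configuration
\cite{Ozeki-95}.
\item[(ii)] A gauge-invariant function of $(K,s)$ on a set of bonds and their
endpoints depends only on $J$ on those bonds. Such functions are therefore
independent when the sets of bonds are disjoint.
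\end{enumerate}
We also have $m_\Lambda=\E[\E(s_0|K,s_{\Lambda^c})^2]$. By Jensen's inequality
$m_\Lambda$ decreases with $\Lambda$. It increases with $p$ \cite{Kitatani},
since flipping the $K_{xy}$ independently at random lowers $p$. Moreover, $X$
and $Y$ are continuous in $p$, so the hypotheses in
Eqs.~(\ref{eq:mainX}) and (\ref{eq:mainY}) hold on open sets. It is thus enough
to prove that they imply $m(p)=0$ and $m(p)>0$, respectively.

We first show that lack of equilibration can only increase $X$. Fix $W$ and
$x$, and define the equilibrium magnetizations
\begin{align*}
a&=\E(s_x|K_{\Lambda_1},s_{W_x}),\\
b&=\E(s_x|K_{\Lambda_1},s_{W_x},s_{\partial\Lambda_1}).
\end{align*}
After the gauge transformation, let $f$ be the mean of $\sigma_x$ at time $t$
in replica 1, given $(K,s)$, and let $h$ be the same mean in replica 3. The
average in Eq.~(\ref{eq:X}) equals $\E f^2-2\E(s_xh)+\E h^2$. By (i), the
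conditional mean of $f$ given the couplings and the frozen spins is $b$. The
conditional mean of $b$ given $(K_{\Lambda_1},s_{W_x})$ is $a$. Finally, $h$
depends only on $(K_{\Lambda_1},s_{W_x})$, so that $\E(s_xh)=\E(ah)$. The
average is therefore
\begin{equation}
\E(b-a)^2+\E(f-b)^2+\E(h-a)^2 .
\label{eq:squares}
\end{equation}
The first term is static. The other two are the nonnegative off-equilibrium
contributions. Bracketing with an exact sample on one side and a random start
on the other is also the idea of bidirectional Monte Carlo \cite{GGA}.

The static term controls the influence of a typical boundary on the central
block. We measure this influence by
\begin{equation}
\begin{split}
e_n=\max_W\E\big\|&P(s_{B_0}|K_{\Lambda_n},s_W,s_{\partial\Lambda_n})\\
&-P(s_{B_0}|K_{\Lambda_n},s_W)\big\|,
\end{split}
\label{eq:en}
\end{equation}
where $\|\cdot\|$ is the total-variation distance and $W$ runs over the unions
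of blocks of $\Lambda_n\setminus B_0$. The maximum is over the positions of the
frozen spins, and their values are averaged. Let $I_W$ be the mutual
information between $s_{B_0}$ and $s_{\partial\Lambda_1}$, given
$(K_{\Lambda_1},s_W)$. We apply the chain rule to the sites of $B_0$ and bound
each relative entropy by the corresponding $\chi^2$ divergence. This gives
\begin{equation}
I_W\le\sum_{x\in B_0}\E\,\frac{(b-a)^2}{1-a^2}\le X ,
\end{equation}
where we used $|a|\le\tanh(2d\beta)$ and Eq.~(\ref{eq:squares}). Pinsker's
inequality then yields
\begin{equation}
e_1^2\le X/2 .
\label{eq:e1}
\end{equation}

The core of the argument is the following inequality between scales, valid for
every integer $\ell\ge2$:
\begin{equation}
e_{8\ell-1}\le\big[\,32d\,(16\ell)^{d-1}e_{\ell-1}\big]^2 .
\label{eq:rec}
\end{equation}
To prove it, put $N=8\ell-1$ and fix a union of blocks
$W\subset\Lambda_N\setminus B_0$. For $j=1,\dots,4$, let $A_j$ be the annulus
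formed by the shells $S_k$ with $|k-(2j-1)\ell|<\ell$, and let
$M_j=S_{(2j-1)\ell}$ be its middle shell. The annuli are separated by
$S_{2\ell}$, $S_{4\ell}$, and $S_{6\ell}$, so they have no bond in common.
Define
\begin{align*}
P_j&=P(s_{M_j}|K_{A_j},s_{W\cap A_j},s_{\partial A_j}),\\
Q_j&=P(s_{M_j}|K_{A_j},s_{W\cap A_j}),
\end{align*}
and $\delta_j=\|P_j-Q_j\|$. Each $\delta_j$ is gauge invariant. By (ii), the
four $\delta_j$ are independent.

We now bound $\E\delta_j$ by revealing the blocks of $M_j\setminus W$ one at a
time. By the triangle inequality, $\E\delta_j$ is at most the sum over these
blocks $B$ of the mean distance between two laws of $s_B$. These laws are
obtained by conditioning $P_j$ and $Q_j$ on the blocks revealed before $B$. Let
$W'$ be the union of $W$ with those blocks, and let $\Lambda\subset A_j$ be the
translate of $\Lambda_{\ell-1}$ centered on $B$. Both laws are conditioned on
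at least
\[
{\cal F}=(K_\Lambda,s_{W'\cap\Lambda})
\]
and on at most
\[
{\cal G}=(K,s_{W'},s_{\Lambda^c}).
\]
Each is thus a conditional average of $P(s_B|{\cal G})$. By convexity, its mean
distance from $P(s_B|{\cal F})$ is at most
$\E\|P(s_B|{\cal G})-P(s_B|{\cal F})\|$. The Markov property gives
$P(s_B|{\cal G})=P(s_B|{\cal F},s_{\partial\Lambda})$, so this is at most
$e_{\ell-1}$. A shell $S_k$ has at most $2d(2k+1)^{d-1}$ blocks, and here
$k\le7\ell$. Hence
\begin{equation}
\E\delta_j\le4d\,(16\ell)^{d-1}e_{\ell-1}.
\label{eq:delta}
\end{equation}

Next we show that the effects of the four annuli multiply. As in
Ref.~\onlinecite{vdB}, we exchange parts of two independent copies. Condition
on $(K_{\Lambda_N},s_W)$, and let $\zeta_0,\dots,\zeta_4$ be the configurations
of $s$ on $B_0$, $S_{2\ell}$, $S_{4\ell}$, $S_{6\ell}$, and
$\partial\Lambda_N$. Their distribution is proportional to
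$\prod_jT_j(\zeta_{j-1},\zeta_j)$. Here $T_j>0$ is the partition function of
$A_j$, multiplied by the weight of the bonds inside the shell that carries
$\zeta_{j-1}$. Let $s'$ be a second configuration, drawn independently from the
same conditional distribution, and mark its variables with a prime. Define
\begin{equation}
\rho_j=\frac{T_j(\zeta_{j-1},\zeta'_j)\,T_j(\zeta'_{j-1},\zeta_j)}
{T_j(\zeta_{j-1},\zeta_j)\,T_j(\zeta'_{j-1},\zeta'_j)}
\label{eq:rho}
\end{equation}
and $r_j=\max(0,1-\rho_j)$. The weight $D_j$ of annulus $j$ in the doubled
system is the denominator of Eq.~(\ref{eq:rho}). We split it as
$D_j=G_j+r_jD_j$, where $G_j$ is the smaller of the numerator and the
denominator. Then
\begin{equation}
\prod_jD_j=\prod_jr_jD_j+
\sum_j\Big(\prod_{i<j}r_iD_i\Big)G_j\Big(\prod_{i>j}D_i\Big).
\label{eq:split}
\end{equation}
Since $G_j$ is symmetric in $\zeta_j$ and $\zeta'_j$, the $j$th term of the sum
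is invariant under the exchange of $\zeta_i$ and $\zeta'_i$ for all $i\ge j$.
That term gives the same weight to $(\zeta_0,\zeta_4)$ and to
$(\zeta_0,\zeta'_4)$. The first pair has the joint law of $s_{B_0}$ and
$s_{\partial\Lambda_N}$, and the second has the product of their marginals. The
distance between these two laws is therefore at most the normalized weight of
the first term in Eq.~(\ref{eq:split}). Averaging over $(K_{\Lambda_N},s_W)$,
we find that the mean in Eq.~(\ref{eq:en}), for $n=N$ and our $W$, is at most
$\E\prod_jr_j$.

It remains to compare $r_j$ with $\delta_j$. Summing last over the
configuration $y$ of $M_j$, we can write
$T_j(\zeta,\eta)=\sum_yT^-(\zeta,y)T^+(y,\eta)$. Thus
\[
P_j(y)=T^-(\zeta_{j-1},y)\,T^+(y,\zeta_j)/T_j(\zeta_{j-1},\zeta_j),
\]
and similarly for $P'_j$. In the product $P_jP'_j$ we pair
$T^-(\zeta_{j-1},y)$ with $T^+(y,\zeta'_j)$ and apply the Cauchy-Schwarz
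inequality. This gives the first of the bounds
\begin{equation}
\sqrt{\rho_j}\ge\sum_y\sqrt{P_j(y)P'_j(y)}\ge1-\|P_j-P'_j\| .
\end{equation}
The two copies share the same $Q_j$, so
$\|P_j-P'_j\|\le\delta_j+\delta'_j$. It follows that $r_j\le c_j+c'_j$, with
$c_j=\min(1,2\delta_j)$.

The two copies are correlated through $K$. However, $(K,s')$ has the same
distribution as $(K,s)$, so the $c'_j$ are independent among themselves, just
as the $c_j$ are. We expand the product, separate the two copies in each term
by the Cauchy-Schwarz inequality, and obtain
\begin{equation}
\E\prod_{j=1}^4(c_j+c'_j)\le\prod_{j=1}^42\sqrt{\E c_j^2}
\le\prod_{j=1}^4\sqrt{8\,\E\delta_j}.
\end{equation}
This is the step in which independence replaces the maximum over boundary
conditions. Together with Eq.~(\ref{eq:delta}), it proves Eq.~(\ref{eq:rec}).

In terms of $u(\ell)=(32d)^2(128\ell)^{2d-2}e_{\ell-1}$, Eq.~(\ref{eq:rec})
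reads $u(8\ell)\le u(\ell)^2$. If $X<X_*$, Eq.~(\ref{eq:e1}) gives
\[
u(2)=d^2\,2^{16d-6}e_1<1 .
\]
Then $u(2\cdot8^k)\le u(2)^{2^k}$, so $e_n\to0$ along $n=2\cdot8^k-1$. For $W$
empty and no boundary information, $s_0$ is a fair sign. Hence
$m_{\Lambda_n}\le2e_n$ and $m(p)=0$. This proves Eq.~(\ref{eq:mainX}).

We turn to Eq.~(\ref{eq:mainY}). Here we combine block variables of the kind
introduced by El Alaoui \cite{ElAlaoui} with the Peierls argument for noisy
bonds \cite{HM-82,DKLP}. Consider the blocks with $v$ in a coordinate plane
$\mathbb{Z}^2$. Using the couplings $K$, we perform a run on each block and on
each pair of adjacent blocks, with outputs $\sigma^v$ and $\sigma^{uv}$. The
sweep order for vertical pairs is the rotated one of horizontal pairs. Let
\begin{align*}
g_v&={\rm sign}\sum_{B_v}\sigma^v_xs_x,\\
\kappa_{uv}&={\rm sign}\Big[\Big(\sum_{B_u}\sigma^u_x\sigma^{uv}_x\Big)
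\Big(\sum_{B_v}\sigma^v_x\sigma^{uv}_x\Big)\Big].
\end{align*}
We call the link $uv$ wrong if $\kappa_{uv}g_ug_v=-1$. By gauge covariance this
has probability $Y$. By (ii), links that share no endpoint are independent.

The links split into four classes, each consisting of disjoint links. Let $n_w$
be the number of wrong links in a given set of $n$ links. For $Y<Y_*$ and
$\lambda=Y_*^{-1/4}$, H\"older's inequality over the four classes gives
$\E\lambda^{n_w}\le(1-Y+Y\lambda^4)^{n/4}\le2^{n/4}$. Therefore
\begin{equation}
{\rm Prob}(n_w\ge n/2)\le(4Y_*)^{n/8}.
\end{equation}

On the square $|v|_\infty\le R$, choose signs $\hat g_v$ that equal $g_v$ for
$|v|_\infty=R$ and that minimize the number of links with
$\kappa_{uv}\hat g_u\hat g_v=-1$. Ties are broken by a fixed rule. Suppose that
$\hat g_0\ne g_0$. The outer boundary of the connected component of
$\{\hat g\ne g\}$ containing the origin is a circuit of the dual lattice.
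Reversing $\hat g$ inside this circuit cannot lower the count, so at least half
of the links that it crosses are wrong. At most $k\,3^{2k-1}$ circuits of
length $2k$ surround the origin. With $w=9(4Y_*)^{1/4}<0.48$, we get
\begin{equation}
{\rm Prob}(\hat g_0\ne g_0)\le\frac13\sum_{k\ge2}k\,w^k<0.44
\end{equation}
for every $R$, that is, $\E(\hat g_0g_0)>0.12$.

For given $K$ and random numbers, $\hat g_0$ depends on $s$ only outside
$\Lambda=\Lambda_{R-1}$. The sign $g_0$ is a linear combination of the products
$s_A=\prod_{x\in A}s_x$ over the odd subsets $A\subset B_0$, with coefficients
of modulus at most 1. Conditioning on $K$, the random numbers, and
$s_{\Lambda^c}$, we obtain
\begin{equation}
\sum_{A\subset B_0,\ |A|\ {\rm odd}}
\E\big|\langle\sigma_A\rangle^+_\Lambda\big|>0.12 .
\label{eq:odd}
\end{equation}
Each $\sigma_A$ equals $\sigma_0$ times a product of factors
$\sigma_x\sigma_y$ over bonds inside $B_0$, and
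\[
\sigma_x\sigma_y=J_{xy}\,
\frac{\cosh2\beta-e^{-2\beta J_{xy}\sigma_x\sigma_y}}{\sinh2\beta}.
\]
Inserting the exponential in a Gibbs average reverses $J_{xy}$. A reversal
changes the partition function, and the probability of the sample, by a factor
of at most $e^{2\beta}$. Consequently
\[
\E|\langle\sigma_A\rangle^+_\Lambda|\le
C\,\E|\langle\sigma_0\rangle^+_\Lambda|\le C\sqrt{m_\Lambda},
\]
with $C$ independent of $R$. Letting $R\to\infty$ in Eq.~(\ref{eq:odd}) gives
$m(p)>0$, which proves Eq.~(\ref{eq:mainY}).

The statistical analysis requires no fit. We estimate $X$ by choosing $W$ and
$x$ uniformly at random in each sample. The estimator is unbiased and ranges
over an interval of length $\Delta=2^{3^d+2}L^d\cosh^2(2d\beta)$. For $Y$ we
have $\Delta=1$. Fix numbers $\alpha_i>0$ with $\sum_i\alpha_i=\alpha$. The
$i$th test uses $N_i$ fresh samples, at values of $(t,L,p)$ that may depend on
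the earlier results. It is passed if the sample mean plus the margin
\begin{equation}
\Delta\sqrt{\ln(1/\alpha_i)/(2N_i)}
\end{equation}
lies below the threshold. Let $p_-$ be the largest $p$ that has passed an $X$
test, and $p_+$ the smallest that has passed a $Y$ test, starting from $1/2$
and $1$. By Hoeffding's inequality \cite{Hoeffding}, a test is passed wrongly
with probability at most $\alpha_i$. Hence
\begin{equation}
{\rm Prob}\,(p_-\le p_c\le p_+\ \mbox{at every stage})\ge1-\alpha .
\label{eq:CI}
\end{equation}
No assumption enters Eq.~(\ref{eq:CI}). A lattice that is too small, or a run
that is too short, can leave a test undecided, but cannot bias the interval.

An assumption is needed to show that the interval becomes narrow. For heat-bath
dynamics, $X$ and $Y$ converge as $t\to\infty$ to equilibrium values
$X_{\rm eq}$ and $Y_{\rm eq}$. Suppose that
\begin{equation}
\begin{split}
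\liminf_{L\to\infty}X_{\rm eq}&=0\quad\mbox{for }p<p_c,\\
\liminf_{L\to\infty}Y_{\rm eq}&=0\quad\mbox{for }p>p_c .
\end{split}
\label{eq:static}
\end{equation}
The first condition says that in the paramagnet a distant boundary does not
affect a block, even when other spins are frozen. The second says that in the
ferromagnet the two halves of a large box are aligned. Both are static and are
expected to hold, but we do not prove them. Under Eq.~(\ref{eq:static}), every
$p\ne p_c$ satisfies one of the two inequalities (\ref{eq:mainX}),
(\ref{eq:mainY}) at some finite $(t,L)$. If all triples with rational $p$ are
tested repeatedly, with margins tending to zero, each such triple eventually
passes. Then $p_\pm\to p_c$ with probability at least $1-\alpha$.

A rate follows from a weak form of the scaling hypothesis of
Ref.~\onlinecite{LPP}. Suppose that, at $t=\theta L^z$ and
$p=p_c+\epsilon L^{-1/\nu}$, the observables $X$ and $Y$ are bounded for large
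$L$ by functions of $(\theta,\epsilon)$. Suppose also that the infimum of the
first function over $\epsilon<0$, and of the second over $\epsilon>0$, is zero.
The thresholds do not depend on $L$, so both are reached at fixed values of
$\theta$ and $\epsilon$. The interval then has width $O(L^{-1/\nu})$. At fixed
confidence the two tests need $O(L^{2d})$ samples and $O(L^{3d+z})$ spin
updates. On the Nishimori line in three dimensions, $1/\nu=1.02(5)$ and
$z=5.0(5)$ \cite{HPPV-07}. Scaling thus enters only the cost of the method, and
not its correctness.

\begin{table*}[t]
\caption{Determinations of critical points of the $\pm J$ model. Numerical
values refer to $d=3$, and $p_{\rm perc}$ is the bond-percolation threshold.}
\label{tab}
\begin{center}
\begin{tabular}{llll}
\hline\hline
 & input & result & systematic error\\
\hline
Ref.~\onlinecite{LPP} & off-equilibrium crossings, $p=1/2$ &
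$T_c=1.099(5)$ & not bounded\\
Ref.~\onlinecite{OI-98} & off-equilibrium relaxation &
$p_c=0.7673(3)$ & not bounded\\
Ref.~\onlinecite{HPPV-07} & equilibrium crossings &
$p_c=0.76820(4)$ & not bounded\\
Refs.~\onlinecite{AB-20,PW-20} & analytic bound &
$(2p_c-1)^2\ge p_{\rm perc}$ & none\\
Refs.~\onlinecite{HM-82,AMMSS} & analytic bound & $p_c<1$ & none\\
this work & off-equilibrium runs, any $t$ and $L$ &
interval (\ref{eq:CI}), not evaluated & none\\
\hline\hline
\end{tabular}
\end{center}
\end{table*}

Table~\ref{tab} compares the method with earlier ones. The numerical estimates
are precise, but their errors are not guaranteed. The analytic bounds are
guaranteed, but leave a fixed gap. The interval (\ref{eq:CI}) is guaranteed
and, under Eq.~(\ref{eq:static}), can be made arbitrarily narrow. By
Nishimori's inequality \cite{Nishimori}, its lower end also excludes
ferromagnetic order at every temperature for $p<p_-$.

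The gain over Ref.~\onlinecite{LPP} is in rigor, and it has three limits.
First, we have run no simulations, and we improve no numerical value of a
critical point or exponent. Second, the constants are not optimized. The
threshold $Y_*$ is within reach, since the probability of seeing no wrong link
in $10^7$ samples is below $e^{-20}$ when $Y\ge Y_*$. The threshold $X_*$ is
about $10^{-27}$ in three dimensions, so the lower end of the interval is at
present a result of principle. Third, properties (i) and (ii) are special to
the Nishimori line, and the proof does not extend to the glassy transition at
$p=1/2$.

In summary, we have proved that unequilibrated runs on a finite lattice can
certify the phase of an infinite frustrated magnet. Two observables, compared
with constants that depend on neither time nor size, give a confidence interval
for the Nishimori multicritical point whose only error is statistical. The key
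ingredient is the inequality (\ref{eq:rec}), which carries the decay of
boundary effects from one scale to all scales using typical boundary conditions
alone.

\end{document}
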